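\documentclass[onecolumn,pre,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title{Accuracy and Convergence of the Cavity Method for Articulation Points and Bredges in Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study the probabilities that individual nodes are articulation points, and that individual edges are bredges (bridge-edges), after each bond of a network has been retained with probability $p$. Bonneau {\em et al.} proposed to compute them from the cavity equations for the giant component. Those equations can fail badly for the giant component itself, even in the absence of short cycles. We prove that they are nevertheless accurate for articulation points and bredges on every locally tree-like network and at every $0<p<1$. The mean absolute error is exponentially small in the girth, which is optimal up to the constant in the exponent, and the bound tolerates a small density of short cycles. It requires no assumption on expansion, degrees or distance from the percolation threshold. We also prove that on every network, whatever its cycles, $t$ iterations bring the predictions within $O([(1-p)t]^{-2})$ of their limit on average, and that this rate is sharp. As consequences we obtain the full distributions of articulation point and bredge probabilities in the thermodynamic limit of any sparse locally tree-like ensemble, and an error bound for the algorithm that locates articulation points and bredges in a single realization of percolation.
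\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Power grids, communication systems and contact networks transmit only along paths that are intact. Percolation theory describes how such paths disappear when links fail at random, and it has mostly been used to decide whether a giant connected component (GCC) survives. A network that survives may still have lost its redundancy, so that one further failure would break it apart.

The places where this can happen are the articulation points (APs) and the bredges, namely the nodes and the edges whose removal splits the component containing them. Their abundance has been measured in real networks \cite{Tian17,Wu18} and calculated for configuration model networks \cite{Tishby18,Bonneau20}. Bonneau, Tishby, Biham, Katzav and K\"uhn \cite{Bonneau21} went on to consider the probability $a_i$ that a given node is an AP after bond percolation, and the probability $b_{ij}$ that a given edge is a bredge. They expressed both through the messages of the cavity approach to percolation \cite{Shiraki10,Karrer14,KuRog17}, and derived their distributions in the configuration model. Their derivation treats the branches at a node as independent, and assumes that two branches are connected precisely when both reach the GCC. It gives no estimate of the error.

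There are reasons for caution. Message passing effectively replaces the network by an infinite tree, and it can be very inaccurate for the GCC on tree-like networks \cite{Allard19}. Hiraoka \cite{Hiraoka26} has recently argued, with numerical support, that the messages detect cycles rather than the GCC, and has stressed that a locally tree-like structure does not guarantee accuracy. Rigorous results for the GCC and its 2-core accordingly assume some form of expansion \cite{KLS,ABS,BorgsZhao}. The closest of these to our subject is by Krivelevich, Lubetzky and Sudakov \cite{KLS}, who treat regular expanders of large girth above the threshold and also show that the 2-core of the GCC has few bredges. Expansion fails in networks made of weakly linked communities.

APs and bredges turn out to be better behaved than the GCC, because few edges can separate two large clusters. This principle goes back to Aizenman, Kesten and Newman \cite{AKN}, who tied it to the regularity of the mean number of clusters as a function of $p$. Hutchcroft \cite{Hutchcroft20} gave a quantitative version on unimodular transitive graphs, and a version integrated over $p$ underlies the local limit of minimal spanning trees \cite{AldousSteele}. We use the same principle, together with the ghost field of Ref.~\cite{AB87}. What has to be added is control of the cavity fixed point, which depends on the whole network, and of nodes of arbitrarily large degree. The closest earlier result on the first point is due to Koehler \cite{Koehler19}. For ferromagnetic Ising models on sparse graphs he showed that $t$ iterations give the Bethe free energy density up to $O(t^{-1/2})$, while examples exclude a rate better than $t^{-2}$. We follow him in iterating monotonically from above and bounding the error by a residual.

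We obtain two main results. Consider any finite simple network with $N$ nodes, $M$ edges and mean degree $c=2M/N$, and let $0<p<1$ and $q=1-p$. Write $a_i[g]$ and $b_{ij}[g]$ for the predictions of Ref.~\cite{Bonneau21} at the cavity fixed point $g$. Suppose that, for some integer $L\ge2$, all cycles of length at most $2L$ can be destroyed by deleting a fraction $\sigma$ of the edges. Our first result is that the exact probabilities satisfy
\be
\frac1M\sum_{(ij)}\big|b_{ij}-b_{ij}[g]\big|\le B\ ,\qquad
\frac1N\sum_i\big|a_i-a_i[g]\big|\le cp\,B\ ,
\label{main1}
\ee
where
\be
B=\frac{50}{q^{2/3}}\Big[\big(Lp^{L-5}\big)^{1/7}+(\sigma/p)^{2/5}\Big]\ .
\label{B}
\ee
Our second result needs no hypothesis on cycles. If $g^t$ denotes the messages after $t$ iterations started from the value 1, then
\be
\frac1M\sum_{(ij)}\big|b_{ij}[g^t]-b_{ij}[g]\big|\le\frac{1}{(1+qt/18)^2}\ ,\qquad
\frac1N\sum_i\big|a_i[g^t]-a_i[g]\big|\le\frac{cp}{(1+qt/18)^2}\ .
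\label{main2}
\ee
Neither $B$ nor the rate in Eq.~\eqref{main2} involves the size of the network, its largest degree or its percolation threshold. The exponential dependence on $L$ and the exponent 2 cannot be improved.

Section~\ref{sec:perc} sets up the cavity equations and the quantities they are meant to predict. In Sect.~\ref{sec:conv} we derive a stability inequality for these equations and deduce Eq.~\eqref{main2}. The same inequality enters the proof of Eq.~\eqref{main1} in Sect.~\ref{sec:acc}. Section~\ref{sec:res} contains examples showing sharpness, the thermodynamic limit, and the application to single realizations. We close with a discussion in Sect.~\ref{sec:sum}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bond Percolation}\label{sec:perc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Node $i$ has neighbors $\partial i$ and degree $k_i$. Isolated nodes contribute no error and are discarded, so that $N\le 2M$. Each edge is retained independently with probability $p$. Angled brackets denote expectations, $\one[\cdot]$ is an indicator, and $(x)_+=\max(x,0)$.

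\subsection{Single-Instance Message Passing}\label{sec:mp}
A message vector $u$ assigns a number $u_e\in[0,1]$ to each of the $2M$ directed edges $e=(j\to i)$. We write $\bar e$ for the reverse of $e$, and inequalities between vectors hold entrywise. The cavity map is
\be
(F_pu)_{j\to i}=1-\prod_{\ell\in\partial j\setminus i}\big(1-p\,u_{\ell\to j}\big)\ .
\label{F}
\ee
It is increasing in $u$ and in $p$. The iterates $g^0\equiv1$, $g^{t+1}=F_pg^t$ therefore decrease to the largest fixed point $g=g(p)$, which is increasing in $p$. The entry $g_{j\to i}$ is called $g_j^{(i)}$ in Ref.~\cite{Bonneau21}.

The messages have an exact meaning on the tree $\mathcal T_{j\to i}$ of non-backtracking walks that start at $j$ and whose first step is not to $i$. Retain the edges of this tree independently with probability $p$. By induction, $g^t_{j\to i}$ is the probability that the cluster of the root reaches depth $t$. Hence $g_{j\to i}$ is the probability that this cluster is infinite.

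\subsection{Articulation Points and Bredges}
Call a neighbor $j$ of $i$ {\em present} if the edge $(ij)$ is retained. Put two present neighbors in the same class if they are joined by a path of retained edges that avoids $i$. This defines a random partition $P_i$ of the present neighbors. Node $i$ is an AP exactly if $P_i$ has at least two classes, and the number of classes minus one is then its articulation rank. A retained edge $(ij)$ is a bredge exactly if $j$ is alone in its class. Thus
\be
a_i=\Prob(P_i\text{ has at least two classes})\ ,\qquad
p\,b_{ij}=\Prob(\{j\}\text{ is a class of }P_i)\ ,
\ee
where $b_{ij}$ is the bredge probability given that the edge is retained.

The cavity method replaces $P_i$ by a simpler partition $Q_i[u]$. Independently for each $j\in\partial i$, let $j$ be present with probability $p$, and let a present $j$ be {\em marked} with probability $u_{j\to i}$. The marked neighbors form one class, and each unmarked present neighbor is a class of its own. The probability of at least two classes is
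\be
a_i[u]=1-pq^{k_i-1}\sum_{j\in\partial i}(1-u_{j\to i})-\prod_{j\in\partial i}(q+p\,u_{j\to i})\ .
\label{acav}
\ee
The probability that $\{j\}$ is a class is $p[1-u_{j\to i}(F_pu)_{i\to j}]$. For $u=g$ this equals $p\,b_{ij}[g]$, with
\be
b_{ij}[u]=1-u_{i\to j}\,u_{j\to i}\ .
\label{bcav}
\ee
Equations~\eqref{acav} and \eqref{bcav}, evaluated at $g$, are the predictions of Ref.~\cite{Bonneau21}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the Iteration}\label{sec:conv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $u$ be any message vector with $u\ge g$ and $F_pu\le u$. We want to bound
\be
D(u,g)=\frac1{2M}\sum_e\big(u_eu_{\bar e}-g_eg_{\bar e}\big)
\ee
by the amount by which $u$ fails to be a fixed point. Two observations go into the bound. A forest has at least as many leaves as branch points, and a long path is unlikely to survive percolation unless there is branching along it.

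\subsection{Leaves and Branch Points}
The iterates $u^t=F_p^tu$ decrease to a fixed point that is at least $g$, and hence to $g$. At node $i$ take independent variables $U_j$, $j\in\partial i$, uniform on $[0,1]$. Let $m_i^t$ be the number of $j$ with $U_j<p\,u^t_{j\to i}$, and define
\be
\lambda_t=p\sum_e\big(u^t_e-u^{t+1}_e\big)u^t_{\bar e}\ ,\qquad
T_t=\sum_i\big\langle(m_i^t-2)_+\big\rangle\ .
\ee
These play the roles of the number of leaves and the number of branch points.

Abbreviate $m=m_i^t$ and $m'=m_i^{t+1}\le m$. The probability that some neighbor other than $j$ is counted in $m$ is $u^{t+1}_{i\to j}$. The corresponding probability for $m'$ is $u^{t+2}_{i\to j}$. Therefore
\begin{align}
\big\langle(m-m')\one[m\ge2]\big\rangle&=\sum_{j\in\partial i}p\big(u^t_{j\to i}-u^{t+1}_{j\to i}\big)u^{t+1}_{i\to j}\ ,\\
\Prob(m'=1,\ m\ge2)&=\sum_{j\in\partial i}p\,u^{t+1}_{j\to i}\big(u^{t+1}_{i\to j}-u^{t+2}_{i\to j}\big)\ .
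\end{align}
Summed over $i$, the first expression is at most $\lambda_t$ and the second equals $\lambda_{t+1}$. For integers $0\le m'\le m$ we have
\be
(m-m')\one[m\ge2]-\one[m'=1,\ m\ge2]\ \ge\ (m-2)_+-(m'-2)_+\ .
\ee
Indeed, both sides vanish for $m\le1$. For $m\ge2$ the left side exceeds the right by 2 if $m'=0$, and equals it otherwise. It follows that $\lambda_t-\lambda_{t+1}\ge T_t-T_{t+1}$, and summing over $t$ gives
\be
T_0-T_\infty\le\lambda_0\ .
\label{leaves}
\ee

\subsection{A Stability Inequality}
For $y\in[0,1]^k$ let $m$ be a sum of independent Bernoulli variables with means $y_1,\dots,y_k$, and put
\be
T(y)=\big\langle(m-2)_+\big\rangle\ ,\qquad
\Phi(y)=\sum_{j=1}^k y_jz_j(z_j-y_j)\ ,\qquad z_j=1-\prod_{\ell\ne j}(1-y_\ell)\ .
\ee
The function $\Phi$ vanishes if only two of the $y_j$ are nonzero, which suggests that it is controlled by $T$. We show that
\be
\frac{\partial\Phi}{\partial y_j}\le7\,\frac{\partial T}{\partial y_j}\ .
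\label{PhiT}
\ee
By symmetry it suffices to take the derivative in $y_1$. Let $\Pi=\partial T/\partial y_1$, which is the probability that at least two of the variables other than the first equal 1. For $j\ne1$ put $\omega_j=1-\prod_{\ell\ne1,j}(1-y_\ell)$ and $\pi_j=y_j(1-\omega_j)$. Then
\be
\frac{\partial\Phi}{\partial y_1}=z_1^2-2y_1z_1+\sum_{j\ne1}\pi_j(2z_j-y_j)\ .
\label{dPhi}
\ee
We have $z_1=\Pi+\sum_{j\ne1}\pi_j$, and for $j\neq1$ also $z_1\le y_j+\omega_j$ and $z_j\le y_1+\omega_j$. The three terms of Eq.~\eqref{dPhi} are therefore at most
\[
\Pi+\sum_{j\ne1}\pi_j(y_j+\omega_j)\ ,\qquad -2y_1\sum_{j\ne1}\pi_j\ ,\qquad \sum_{j\ne1}\pi_j(2y_1+2\omega_j-y_j)\ ,
\]
respectively. These add up to $\Pi+3\sum_{j\ne1}\pi_j\omega_j$. Since $\omega_j\le\sum_{\ell\ne1,j}y_\ell$,
\be
\sum_{j\ne1}\pi_j\omega_j\le\sum_{j\ne1}\ \sum_{\ell\ne1,j}y_jy_\ell\prod_{r\ne1,j,\ell}(1-y_r)\le2\Pi\ ,
\ee
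because the double sum is twice the probability that exactly two of the other variables equal 1. This proves Eq.~\eqref{PhiT}.

Let $\Phi_u$ be the sum over nodes $i$ of $\Phi$, evaluated at $y_j=p\,u_{j\to i}$. We integrate Eq.~\eqref{PhiT} along the segment from $pg$ to $pu$ and use Eq.~\eqref{leaves}, which gives
\be
\Phi_u-\Phi_g\le7(T_0-T_\infty)\le7\lambda_0\ .
\label{Phiupper}
\ee
On the other hand, $\Phi_u$ can be written as a sum over edges,
\be
\Phi_u=\sum_e\Big[p\,u_e(F_pu)_{\bar e}^2-p^2u_e^2(F_pu)_{\bar e}\Big]\ .
\ee
Put $Z_u=\sum_eu_e^2u_{\bar e}$. At the fixed point, $\Phi_g=pqZ_g$. For $u$ we use $F_pu\le u$ and $(F_pu)_e^2\ge u_e^2-2(u-F_pu)_e$ to obtain $\Phi_u\ge pqZ_u-2\lambda_0$. Together with Eq.~\eqref{Phiupper} this yields
\be
pq\,(Z_u-Z_g)\le9\lambda_0\ .
\label{Zbound}
\ee

Finally let $\Delta_e=u_eu_{\bar e}-g_eg_{\bar e}\ge0$. Symmetrizing in $e$ and $\bar e$, and using $g\le u$, we find
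\be
Z_u-Z_g\ \ge\ \sum_e\Delta_e\,\frac{u_e+u_{\bar e}}2\ \ge\ \sum_e\Delta_e^{3/2}\ \ge\ 2M\,D(u,g)^{3/2}\ .
\ee
The second step uses $(u_e+u_{\bar e})/2\ge\sqrt{u_eu_{\bar e}}\ge\sqrt{\Delta_e}$, and the third is Jensen's inequality. Inserting this into Eq.~\eqref{Zbound} gives the stability inequality
\be
q\,D(u,g)^{3/2}\le\frac9{2M}\sum_e(u-F_pu)_e\,u_{\bar e}\ .
\label{stab}
\ee
It holds on every network, for every $0<p<1$ and every $u\ge g$ with $F_pu\le u$.

\subsection{Rate of Convergence}
Put $D_t=D(g^t,g)$, which is the left side of the first inequality in Eq.~\eqref{main2}. Applying Eq.~\eqref{stab} to $u=g^t$ gives
\be
D_t-D_{t+1}\ \ge\ \frac1{2M}\sum_e\big(g^t_e-g^{t+1}_e\big)g^t_{\bar e}\ \ge\ \frac q9\,D_t^{3/2}\ .
\ee
As long as $D_{t+1}>0$, convexity of $x\mapsto x^{-1/2}$ turns this into $D_{t+1}^{-1/2}\ge D_t^{-1/2}+q/18$. Since $D_0\le1$, we obtain $D_t\le(1+qt/18)^{-2}$.

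For APs, couple $Q_i[g]$ and $Q_i[g^t]$ so that they have the same present neighbors and every mark of the former is a mark of the latter. They can disagree on whether $i$ is an AP only if some neighbor $j$ is marked in the latter alone, and another neighbor is marked in the latter as well. Hence
\be
\sum_i\big|a_i[g^t]-a_i[g]\big|\le p\sum_e(g^t_e-g_e)\,g^{t+1}_{\bar e}\le2Mp\,D_t\ .
\ee
This completes the proof of Eq.~\eqref{main2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Accuracy of the Fixed Point}\label{sec:acc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $X$ be a set of $\sigma M$ edges whose deletion leaves a network $G'$ with no cycle of length at most $2L$. We write $\partial'i$ for the neighbors of $i$ in $G'$. Two nodes of $G'$ are joined by at most one path of length $L$ in $G'$.

For two random partitions $P,Q$ of random subsets of $\partial i$, define
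\be
d(P,Q)=d_{\rm TV}(\#P,\#Q)+\sum_{j\in\partial i}\big|\Prob(\{j\}\in P)-\Prob(\{j\}\in Q)\big|\ .
\ee
Here $\#P$ is the number of classes, and $d_{\rm TV}$ is the total variation distance between the laws. The distance $d$ obeys the triangle inequality. Call it a {\em move} to merge two classes, or to add or remove one element. A move changes the set of one-element classes by at most two members. If $P$ and $Q$ can be coupled so that they differ by a random number of moves, then $d(P,Q)$ is at most three times the mean of that number.

The quantity we will bound is
\be
\mathcal E=\frac1{2Mp}\sum_id\big(P_i,Q_i[g]\big)\ .
\ee
A bound $\mathcal E\le B$ implies both inequalities in Eq.~\eqref{main1}. The idea is to scatter a few {\em anchors} over the network and to regard them as connected to one another. Connectivity can then be decided by a short exploration, which rarely meets a cycle. It remains to show that the anchors change little, both in the network and in the cavity equations.

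\subsection{Anchors and a Sum Rule}
Fix $0<h\le1$ and $0<\delta\le1/2$. Put $h_j=1$ if $j$ is an end of an edge in $X$, and $h_j=h$ otherwise. Each node $j$ belongs to the set $W$ of anchors independently with probability $h_j$, so that
\be
\langle|W|\rangle=\sum_jh_j\le2Mp\,\eta\ ,\qquad \eta=\frac{h+\sigma}p\ .
\label{eta}
\ee
As an auxiliary device we also let each node be {\em active} independently with probability $s$. The case of interest is $s=1$.

Let $S_i$ be the set of active present neighbors in $\partial'i$. Two members of $S_i$ belong to the same class if they are joined by a path of retained edges and active nodes that avoids $i$. Such paths may use edges of $X$. A member of $S_i$ is {\em anchored} if such a path, possibly of length zero, joins it to an anchor. We call this partition of $S_i$ $P_i'$, and we obtain $P_i^+$ from it by merging all anchored classes. Define
\be
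R(s)=\sum_i\big\langle|S_i|-\#P_i'\big\rangle\ ,\qquad R^+(s)=\sum_i\big\langle|S_i|-\#P_i^+\big\rangle\ .
\ee
Activating a node can only add elements and merge classes, so both functions are nondecreasing in $s$. Their difference is $\sum_i\langle(\alpha_i-1)_+\rangle$, where $\alpha_i$ is the number of anchored classes of $P_i'$.

Consider the clusters formed by active nodes and retained edges. Let $\Lambda$ be the number of active anchors minus the number of clusters that contain an anchor, so that $0\le\Lambda\le|W|$. Activating $i$ joins together at least $\alpha_i$ clusters that contain anchors. It therefore raises $\Lambda$ by at least $(\alpha_i-1)_+$, whether or not $i$ is itself an anchor. The derivative of $\langle\Lambda\rangle$ with respect to $s$ is the sum over $i$ of the mean increments, and so
\be
\int_0^1\big[R^+(s)-R(s)\big]\,\rd s\le\langle|W|\rangle\le2Mp\,\eta\ .
\ee
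The integrand is nonnegative. Averaging over $1-\delta\le s\le1$ and using monotonicity gives $R(1)\ge R^+(1-\delta)-2Mp\,\eta/\delta$, that is,
\be
R^+(1)-R(1)\le R^+(1)-R^+(1-\delta)+2Mp\,\frac\eta\delta\ .
\label{sumrule}
\ee
The right side refers only to the network with anchors.

\subsection{Local Exploration}\label{sec:expl}
We first introduce the cavity description of that network. On the tree $\mathcal T_{j\to i}$ retain edges with probability $p$, and activate each node other than the root with probability $s$. Let each tree node be an anchor with probability $h_\ell$, where $\ell$ is the end of the corresponding walk. All these choices are independent. Let $u_{j\to i}(s)$ be the probability that the cluster of the root contains an anchor. Then
\be
u_{j\to i}(s)=h_j+(1-h_j)\big(F_{ps}u(s)\big)_{j\to i}\ ,\qquad u(s)\ge g(ps)\ ,
\label{us}
\ee
the inequality holding because an infinite cluster contains an anchor with probability one. A walk meets an anchor before it can use an edge of $X$. For edges of $G'$ the same probabilities are therefore obtained from walks in $G'$.

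Now fix a node $i$, a value $s\ge1/2$, and disjoint subsets $J_1,\dots,J_n$ of $\partial'i$. We explore $G'$ in $n$ rounds, with $i$ regarded as discovered from the outset. Round $r$ begins with a list of the edges from $i$ to $J_r$. At each step we remove the first edge from the list and inspect it. If it is retained, its far end is {\em discovered}, and we look up whether that node is active and whether it is an anchor. An active anchor ends the round in success. An active node that is not an anchor adds its other edges in $G'$ to the list. The round fails when the list is empty. The whole exploration stops in a {\em collision} if a newly discovered node is adjacent in $G'$ to a previously discovered node other than its parent.

Until a collision occurs, every inspected edge is new and leads to an undiscovered node. We can thus couple the exploration with the same exploration on the tree of non-backtracking walks in $G'$ from $i$. On that tree each $j\in\partial'i$ independently belongs to $S_i$ with probability $ps$, and is then anchored with probability $u_{j\to i}(s)$. If there is no collision, the following two statements hold.
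\begin{enumerate}
\item[(i)] Round $r$ succeeds exactly if $J_r$ contains an anchored member of $S_i$. This is true in the network and on the tree.
\item[(ii)] If round $r$ fails, $J_r\cap S_i$ is the same in the network and on the tree. The cluster of each of its members, with $i$ removed, has been fully explored. It contains no anchor, and hence no end of an edge in $X$. It is a tree joined to $i$ by a single edge, so the member is alone in its class.
\end{enumerate}

To estimate the probability of a collision, let $K$ be the number of nodes discovered, not counting $i$. Each of them is an active anchor with conditional probability at least $sh\ge h/2$. Thus $K$ is stochastically dominated by the number of trials needed for $n$ successes of probability $h/2$. For that negative binomial variable the mean of $K(K+1)$ is $4n(n+1)/h^2$, and hence
\be
\tfrac12\big\langle K(K+1)\big\rangle\le4n^2/h^2\ .
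\label{K}
\ee

A collision closes a cycle in $G'$ with at least $2L+1$ nodes. The cycle consists of a common ancestor, two legs descending from it, of which one may be empty, and a closing edge. Discovery times increase along each leg. The $L-1$ nodes of the cycle discovered last are therefore consecutive on it. They form the interior of a path of length $L$ between two distinct nodes $v$ and $v'$ that were discovered before them. Say $v$ was discovered after $v'$. The edges joining the $L-1$ interior nodes to their parents lie on this path. They are retained, and none had been inspected when $v$ was discovered.

The path is determined by $v$ and $v'$. Given the history up to the discovery of $v$, and a choice of the earlier node $v'$, the probability that $L-1$ of its $L$ edges are uninspected and retained is at most $Lp^{L-1}$. If $v$ is the $m$-th node discovered after $i$, there are $m$ choices of $v'$. A union bound and Eq.~\eqref{K} give
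\be
\Prob(\text{collision})\le Lp^{L-1}\sum_{m\ge1}m\,\Prob(K\ge m)\le n^2\theta\ ,\qquad \theta=\frac{4Lp^{L-1}}{h^2}\ .
\label{coll}
\ee
The degrees of the nodes encountered do not enter this estimate.

We draw two consequences. First take $s=1$, write $u=u(1)$, and let $Q_i'[u]$ be the restriction of $Q_i[u]$ to $\partial'i$. Use one round for each neighbor. By (i) and (ii), the partitions $P_i^+$ and $Q_i'[u]$ then coincide, except with probability at most $\min(1,k_i^2\theta)\le k_i\sqrt\theta$. To decide whether $\{j\}$ is a class, the two rounds $J_1=\{j\}$ and $J_2=\partial'i\setminus j$ suffice. Hence
\be
d\big(P_i^+,Q_i'[u]\big)\le k_i\big(\sqrt\theta+4\theta\big)\ .
\label{local1}
\ee

Second, for a message vector $y$ define
\be
\Psi(y)=\sum_i\big\langle(m_i-1)_+\big\rangle\ ,
\ee
where $m_i$ is a sum of independent Bernoulli variables with means $y_{j\to i}$, $j\in\partial i$. Define $\Psi'$ in the same way with $\partial'i$ in place of $\partial i$. If $A_i$ is the number of anchored members of $S_i$, then
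\be
|S_i|-\#P_i^+=A_i-1+\one[A_i=0]+\sum_{\text{unanchored classes }C}\big(|C|-1\big)\ .
\ee
On the tree the last sum is absent, and the other terms add up to $(A_i-1)_+$. Single rounds with $J_1=\{j\}$ show that $\langle A_i\rangle$ differs from its tree value by at most $k_i\theta$. By (ii), they also show that the last sum has mean at most $k_i\theta$. A single round with $J_1=\partial'i$ shows that $\Prob(A_i=0)$ differs from its tree value by at most $\theta$. Summing over $i$, we obtain
\be
\big|R^+(s)-\Psi'\big(ps\,u(s)\big)\big|\le6M\theta\qquad\text{for }s\ge1/2\ .
\label{local2}
\ee

\subsection{Removing the Anchors}
Put $p'=p(1-\delta)$ and $g'=g(p')$. By Eq.~\eqref{us}, the vector $u=u(1)$ satisfies $u\ge g\ge g'$ and $u\ge F_pu\ge F_{p'}u$. The stability inequality thus applies to $u$ at the parameter $p'$.

The residual has two parts. The part due to the anchors is
\be
\sum_e(u-F_pu)_e\,u_{\bar e}=\sum_jh_j\sum_{i\in\partial j}u_{i\to j}\prod_{\ell\in\partial j\setminus i}(1-p\,u_{\ell\to j})\le\frac1p\sum_jh_j\le2M\eta\ ,
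\ee
since $p$ times the sum over $i$ is the probability that $j$ has exactly one marked neighbor. The part due to the change of parameter obeys $F_pu-F_{p'}u\le\delta$. Indeed, a nonempty set of marked neighbors remains nonempty with probability at least $1-\delta$ when each member is discarded with probability $\delta$. As $1-p'\ge q$, Eq.~\eqref{stab} gives
\be
\Delta\equiv D(u,g')\le\Big[\frac{9(\delta+\eta)}q\Big]^{2/3}\ .
\label{Delta}
\ee

The derivative of $\Psi(y)$ with respect to $y_{j\to i}$ is the probability that one of the other variables at $i$ equals 1. For $y\le pu$ it lies between 0 and $(F_pu)_{i\to j}\le u_{i\to j}$. Therefore
\be
\Psi(pu)-\Psi(p'g')\le\sum_e(p\,u_e-p'g'_e)\,u_{\bar e}\le\sum_e\big(p\,u_eu_{\bar e}-p'g'_eg'_{\bar e}\big)\le2Mp\,(\delta+\Delta)\ ,
\label{Psi}
\ee
and the same bound holds for $\Psi'$.

Couple $Q_i[u]$ and $Q_i[g]$ so that they have the same present neighbors and nested marks. They then differ by mergers whose mean number, summed over $i$, is $\Psi(pu)-\Psi(pg)$. Since $pg\ge p'g'$, Eq.~\eqref{Psi} gives
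\be
\sum_id\big(Q_i[u],Q_i[g]\big)\le6Mp\,(\delta+\Delta)\ .
\label{cavside}
\ee
On the network side we combine Eqs.~\eqref{sumrule}, \eqref{local2} and \eqref{Psi} with the inequality $u(1-\delta)\ge g'$. This gives
\be
R^+(1)-R(1)\le2Mp\Big(\delta+\Delta+\frac\eta\delta+\frac{6\theta}p\Big)\ .
\label{netside}
\ee
The left side is the mean total number of mergers between $P_i'$ and $P_i^+$ at $s=1$.

\subsection{The Error Bound}
We now set $s=1$ and pass along the chain
\[
P_i\ \to\ P_i'\ \to\ P_i^+\ \to\ Q_i'[u]\ \to\ Q_i[u]\ \to\ Q_i[g]\ .
\]
The first and fourth steps remove or restore the present neighbors across edges of $X$. Summed over $i$, each takes $2Mp\sigma$ moves on average. The second, third and fifth steps are covered by Eqs.~\eqref{netside}, \eqref{local1} and \eqref{cavside}. Altogether,
\be
\mathcal E\le6\sigma+6(\delta+\Delta)+\frac{3\eta}\delta+\frac{\sqrt\theta+22\,\theta}p\ .
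\label{total}
\ee

Let $\xi=Lp^{L-5}$ and $\Xi=\xi^{1/7}+(\sigma/p)^{2/5}$, so that $B=50q^{-2/3}\Xi$. If $\Xi>1/50$ then $B>1$, and Eq.~\eqref{main1} is trivial, because both $a_i$ and $a_i[g]$ are at most $pk_i$. Otherwise we choose
\be
h=p\,\xi^{5/14}\ ,\qquad\delta=\eta^{3/5}\ .
\ee
Then $\eta=\xi^{5/14}+\sigma/p$, so that $\eta/\delta=\eta^{2/5}\le\Xi$, and $\theta=4p^2\xi^{2/7}\le4p^2\Xi^2$. Moreover, $\delta\le\Xi/7$ and $\sigma\le\eta\le\Xi/350$, so these choices of $h$ and $\delta$ are admissible. Since $\eta\le\delta$, Eq.~\eqref{Delta} gives $\Delta\le6.9\,q^{-2/3}\Xi$. The right side of Eq.~\eqref{total} is therefore at most
\be
\big(0.02+0.86+41.4+3+2+1.76\big)\,q^{-2/3}\,\Xi<B\ .
\ee
This proves Eq.~\eqref{main1}. Because $d$ includes the total variation distance between the numbers of classes, the bound for APs holds for the whole distribution of the articulation rank of each node.

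%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}\label{sec:res}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Synthetic Networks}
Simple examples show how far the two bounds can be improved. On a network of girth $\gamma\ge5$ we may take $\sigma=0$ and $L=\lfloor(\gamma-1)/2\rfloor$. At fixed $p$, Eq.~\eqref{B} then gives $B=O(\gamma^{1/7}p^{\gamma/14})$. On a ring of $\gamma$ nodes the fixed point is $g=0$, so that $b_{ij}[g]=1$ and $a_i[g]=p^2$. The exact values are $b_{ij}=1-p^{\gamma-1}$ and $a_i=p^2-p^\gamma$. The worst error over all networks of girth $\gamma$ is thus $p^{\Theta(\gamma)}$.

For the rate of convergence, take a regular network of degree $k+1\ge3$ at $p=1/k$. All messages are equal, the fixed point is $g=0$, and
\be
g^{t+1}=1-(1-g^t/k)^k\ge g^t-\tfrac q2(g^t)^2\ .
\ee
This implies $1/g^{t+1}\le1/g^t+q$, and hence $D_t\ge(1+qt)^{-2}$. The bound for bredges in Eq.~\eqref{main2} is therefore attained up to a factor $18^2$ for all $t$ and $k$. The bound for APs is also attained up to a constant. The event that exactly two neighbors are present and both are marked contributes $\binom{k+1}2p^2q^{k-1}(g^t)^2\ge(g^t)^2/6$ to $a_i[g]-a_i[g^t]$.

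Neither bound has an analogue for the probability of belonging to the GCC. Take many copies of a 3-regular network of large girth, and link them into a chain by single edges. For $1/2<p<1$ the cavity equations predict a GCC whose relative size is bounded away from zero. In reality the chain breaks at a fraction $q$ of its links, and no GCC exists as the number of copies grows. Yet Eq.~\eqref{main1} shows that the same messages predict APs and bredges accurately.

Similarly, attach to one hub $n$ paths of length $t$ and a much larger number of leaves. After $t$ iterations each leaf is assigned to the GCC with probability at least $p[1-(1-p^t)^n]$, which tends to $p$ for large $n$. The fixed point is zero, since the network is a tree. Hence the predicted size of the GCC has no uniform rate of convergence.

The chain also shows that Eq.~\eqref{main1} can hold only on average, since the linking edges are always bredges although $b_{ij}[g]$ stays away from 1. Finally, the restriction to $p<1$ is necessary. If two long rings are joined by a long path, then at $p=1$ all messages equal 1 and every bredge on the path is missed.

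\subsection{Thermodynamic Limit}
Consider a sequence of networks that converges locally to a random rooted tree. This means that, for every fixed radius, the law of the neighborhood of a uniformly chosen node converges to that of the root. Assume that the mean degree converges to the mean degree $c\in(0,\infty)$ of the root. The degrees are then uniformly integrable. It follows that neighborhoods of a uniformly chosen edge converge as well, and that for each fixed $L$ the fraction of edges on cycles of length at most $2L$ tends to zero.

Letting first $N$ and then $L$ tend to infinity in Eq.~\eqref{main1}, we see that the mean errors of $a_i[g]$ and $b_{ij}[g]$ vanish. By Eq.~\eqref{main2} we may replace $g$ by $g^t$, with an error that is small uniformly in $N$. The values $a_i[g^t]$ and $b_{ij}[g^t]$ depend only on neighborhoods of radius $t+1$, so their empirical distributions converge as $N\to\infty$. On the limiting tree, $g^t_e$ decreases to the probability that the branch behind $e$ percolates.

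Therefore, for every $0<p<1$, the empirical distributions of the {\em exact} probabilities $a_i$ and $b_{ij}$ converge weakly. Their limits are the laws of Eqs.~\eqref{acav} and \eqref{bcav}, evaluated with these percolation probabilities at the root of the limiting tree and at its root edge, respectively. For random networks whose neighborhood statistics and mean degree converge in probability, the conclusion holds in probability.

In the configuration model, suppose that the degree distribution converges to $p_k$ and its mean to $c=\sum_kkp_k<\infty$. The network then converges locally in probability to the branching tree in which the root has degree $k$ with probability $p_k$, and every other node with probability $kp_k/c$ \cite{Hofstad24}. Erasing self-loops and multiple edges does not change this limit. The incoming messages at the root are independent, with the law obtained by iterating
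\be
\tilde g\ \stackrel{d}{=}\ 1-\prod_{\nu=1}^{k-1}(1-p\,\tilde g_\nu)\ ,\qquad k\sim kp_k/c\ ,
\ee
from $\tilde g=1$. This proves the formulas for $\pi(a)$ and $\pi(b)$ in Ref.~\cite{Bonneau21}, including at the percolation threshold and for degree distributions of infinite variance. The general statement also covers degree correlations and arbitrary community structure.

\subsection{Identifying Articulation Points and Bredges in a Single Realization}
Reference~\cite{Bonneau21} also proposes to locate APs and bredges in one realization of percolation, and leaves the accuracy of that algorithm as an open problem. One iterates Eq.~\eqref{F} with $p=1$ on the network of retained edges, and we take the initial messages to be 1. The final message $j\to i$ is 1 if there is an infinite non-backtracking walk of retained edges from $j$ whose first step is not to $i$, and 0 otherwise. At each node, the present neighbors sending 1 are put into one class and the others are left alone. APs and bredges are read off from this partition.

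A neighbor that is not alone in its class of $P_i$ lies on a retained cycle through $i$, and sends 1. The algorithm's partition therefore arises from $P_i$ by mergers, and there are no false positives.

To count the mergers, consider a class of $P_i$ whose members send 1 and which is not among the $\alpha_i$ anchored classes of $P_i'$. Either it contains a neighbor across an edge of $X$, or it contains an unanchored $j\in\partial'i$. In the second case the exploration with $J_1=\{j\}$ must collide, since otherwise $j$ would send 0 by statement (ii) of Sect.~\ref{sec:expl}. The mean total number of mergers is thus at most
\be
R^+(1)-R(1)+2Mp\sigma+2M\theta\ .
\ee
By Eq.~\eqref{netside}, three times this number is at most $2Mp$ times the right side of Eq.~\eqref{total}. A merger hides at most one AP and two one-element classes, and a missed bredge is counted at both of its ends. We conclude that
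\be
\big\langle\text{number of missed bredges}\big\rangle\le Mp\,B\ ,\qquad
\big\langle\text{number of missed APs}\big\rangle\le2Mp\,B\ ,
\ee
both statements being trivial when $B>1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Discussion}\label{sec:sum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have shown that the cavity predictions for AP and bredge probabilities are asymptotically exact on all sparse locally tree-like networks, with a mean error that is exponentially small in the girth. A GCC need not be unique, or even exist. This gives a precise form, for these observables, to the view that percolation messages measure the presence of cycles \cite{Hiraoka26}.

We have also determined the worst-case rate of convergence of the iteration. One iteration costs $O(M)$ operations if partial products are stored at each node. The bredge predictions can therefore be computed to mean accuracy $\varepsilon$ in $O(M/(q\sqrt\varepsilon))$ operations, regardless of the diameter of the network or the proximity of a transition. The right side of Eq.~\eqref{stab} is available during the iteration and provides a rigorous stopping criterion.

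The constants in Eq.~\eqref{B} are large, and we do not claim that the exponents $1/7$ and $2/5$ are optimal. The bound is meant for the limit of few short cycles. It is not numerically informative for a network such as the Gnutella network of Ref.~\cite{Bonneau21}, and it does not cover the test made there at $p=1$.

Two questions remain open. One is the optimal exponent of $p$ per unit of girth, which we have placed between $1/14$ and $1$. The other is whether the stability inequality extends to message passing schemes that treat short cycles explicitly \cite{Cantwell19}. Such an extension would be the natural first step toward similar guarantees for clustered networks.

\end{document}
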